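\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ch}{\widetilde{C}}
\newcommand{\Opt}{\overline{\mathcal{C}}}
\newcommand{\vb}{\overline{v}}
\newcommand{\one}{\bm{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof of Existence and Lattice Structure\\
for Stable and Fair Random Allocations}
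\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imamura and Kawase proved that, in a many-to-many matching market with ties and M$^\natural$-concave valuations, doubly-strong ex ante stable allocations exist and form a distributive lattice.
We give a short proof of this theorem in its full generality.
We treat the outside option as one more partner, who always receives the largest share.
Individual rationality, stability, and the three fairness requirements then become one local condition, and a single exchange argument compares any two bundles that satisfy it.
This comparison yields both the Lorenz-dominant choice rule and the monotonicity needed for a standard fixed-point argument.
Neither the Alkan--Gale theorem, nor continuity of choice, nor polymatroid theory is needed.

\medskip
\noindent\textsc{Keywords:} Two-sided matching, ex ante stability, fairness, M$^\natural$-concavity, distributive lattice, fixed points.
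\end{abstract}

\section{Introduction}\label{sec:introduction}

When preferences have ties, a lottery over stable matchings can be unstable or unfair before it is drawn.
\emph{Doubly-strong ex ante stability} excludes both defects \citep{kesten2015,cookson2025}.
No worker and firm should be able to move probability toward each other so that each of them either gains, or loses nothing and spreads her assignment more evenly.
The main theorem of \citet[Theorem~3.9]{IK2026} states that such allocations exist and form a distributive lattice whenever all valuations are M$^\natural$-concave.

Their proof passes through the schedule-matching theory of \citet{AlkanGale2003}.
It first obtains a Lorenz-dominant optimal bundle from results on generalized polymatroids and lexicographically optimal bases \citep{FrankTardos1988,Fujishige1980}.
It then verifies that the resulting choice function is consistent, persistent, size-monotone, and continuous.
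Next, two lemmas on satiation and a case analysis translate Alkan--Gale stability back into the original requirements.
The conclusion is finally imported from Alkan and Gale's existence and lattice theorems.

We start from the fairness requirements instead, and read the choice function off them.
To illustrate, consider a worker with unit demand who values three firms equally and positively, and suppose that the available amounts are $(1/6,1,1)$.
Both $(1/6,1/3,1/2)$ and $(1/6,5/12,5/12)$ maximize her utility.
Say that she \emph{wants} a firm if she can shift probability toward it so as to gain, or so as to even out her bundle at no loss.
At the first bundle she wants the second firm, and more of it is available.
At the second bundle she wants only the first firm, whose availability is exhausted.
We call a bundle of the latter kind \emph{settled}.

The core of the proof is a comparison between bundles that are settled under two nested availability vectors (Lemma~\ref{lem:comparison}).
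It says that under the larger vector the agent rejects at least as much of each partner and takes at least as much in total.
The outside option needs no separate treatment, because we record it as an extra coordinate that exceeds all the others.
Taking the two vectors equal shows that a settled bundle is unique, and Lorenz dominance follows from this uniqueness (Lemma~\ref{lem:choice}).
Since ``wanting'' uses the same comparisons as the fairness requirements, an allocation is doubly-strong ex ante stable exactly when nobody wants the outside option and no pair is wanted by both of its members (Proposition~\ref{prop:equivalence}).
A short fixed-point argument then gives the theorem (Theorem~\ref{thm:main}).

We rely on two outside results: Tarski's fixed-point theorem, and the equivalence of the two standard definitions of M$^\natural$-concavity (Theorem~\ref{thm:lift}).
The exchange property of the concave closure is also a known result, which \citet{IK2026} quote.
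We prove it in Appendix~\ref{app:tools} by a short coupling argument, so that no part of the passage from integral to fractional bundles is left to a citation.
We do not revisit their separate results on lottery implementation and ordinal reports.

\subsection{Related Work}

The model, the Lorenz tie-breaking rule, and the theorem are due to \citet{IK2026}, and we know of no proof other than theirs.
Lemma~\ref{lem:comparison} descends from the exchange arguments of \citet{Eguchi2003} and \citet{MurotaYokoi2015}, and it ends with the same four inequalities as Imamura and Kawase's proof of persistence.
The extra coordinate is the usual link between M$^\natural$- and M-concavity \citep{MurotaShioura1999}, which Imamura and Kawase use for size monotonicity.
The connection between least-norm and most even vectors goes back to \citet{Fujishige1980}.
What we add is to make the extra coordinate large, so that it obeys the fairness comparisons, and to compare \emph{locally} optimal bundles before any choice function is defined.
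One use of the exchange property then replaces their separate arguments for Lorenz dominance, persistence, size monotonicity, and satiation.

The fixed-point part of the proof is not new.
It is the method of \citet{Fleiner2003}, including his observation that size monotonicity makes the fixed points a sublattice; see also \citet{Adachi2000}, \citet{HatfieldMilgrom2005}, and \citet{FJTT2015}.
\citet{Komornik2010} apply the method to schedule matching.
We include the argument in full.
On its own it would remove only the Alkan--Gale theorem and continuity from the original proof.
The description of the lattice operations and the opposition of the two sides' interests are known from \citet{AlkanGale2003}.

Wanted partners resemble the non-satiated coordinates of \citet{AlkanGale2003}, the interesting edges of \citet{Karzanov2025}, and the desirability operator in the preprint \emph{A short way to stability} (arXiv:2511.16104).
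Those notions belong to settings in which choice behavior is given, whereas ours is defined from the valuation and is used to construct the choice function.
\citet{GHS2026} derive monotonicity of rejected quantities from an exchange property for set-valued choices of divisible quantities, and use it to prove existence of an aggregate matching equilibrium.

\section{Model}\label{sec:model}

We recall the model of \citet{IK2026}, the solution concept, and the orders in which the lattice is taken.

\subsection{Discrete-Concave Market}

Let $I$ and $J$ be nonempty finite sets of workers and firms, and let $A=I\times J$.
For an agent $k\in I\cup J$, let $A_k$ be the set of pairs containing $k$, and let $x_k$ be the restriction of $x\in\RR^A$ to $A_k$.
We write $\chi_a$ for the $a$th unit vector and put $\chi_\varnothing=\bm 0$.
Inequalities between vectors, the maximum $\vee$, and the minimum $\wedge$ are taken coordinatewise.

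Fix a positive integer $q$.
Agent $k$ has a valuation $v_k\colon\ZZ^{A_k}\to\RR\cup\{-\infty\}$ with $v_k(\bm 0)=0$.
The set $\dom v_k$ on which it is finite lies in $\{0,\dots,q\}^{A_k}$.
Every $v_k$ is assumed to be \emph{M$^\natural$-concave}: whenever $X,Y\in\dom v_k$ and $a\in A_k$ satisfy $X_a>Y_a$, we have
\[
v_k(X)+v_k(Y)\le v_k(X-\chi_a+\chi_b)+v_k(Y+\chi_a-\chi_b)
\]
for $b=\varnothing$ or for some $b\in A_k$ with $X_b<Y_b$.

\subsection{Fractional Allocations}

The \emph{concave closure} $\vb_k(x)$ is the largest expected value of $v_k$ over lotteries on $\dom v_k$ with mean $x$, and is $-\infty$ if there is no such lottery.
As the value of a linear program with right-hand side $x$, it is concave, and it is continuous on the polytope $\dom\vb_k\subseteq[0,q]^{A_k}$.
A \emph{bundle} is a point of $\dom\vb_k$.
An allocation $\pi\in\RR_+^A$ is \emph{feasible} if every $\pi_k$ is a bundle.
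For an availability vector $z\in\RR_+^{A_k}$, the optimal bundles form the nonempty compact set
\[
\Opt_k(z)\coloneqq\argmax\{\vb_k(x): \bm 0\le x\le z\}.
\]

Let $L_r(x)$ be the sum of the $r$ smallest coordinates of $x$.
A member of $\Opt_k(z)$ is \emph{Lorenz-dominant} if it maximizes $L_r$ over $\Opt_k(z)$ for all $r=1,\dots,|A_k|$ at once.
Lemma~\ref{lem:choice} will show that there is exactly one such member; it is denoted by $\Ch_k(z)$.
For $z\in\RR_+^A$, let $\Ch_I(z)\in\RR_+^A$ be the vector that gives $\Ch_i(z_i)$ to each worker $i$, and define $\Ch_J(z)$ likewise for the firms.
The \emph{induced AG-preference orders} of the two sides are
\[
\pi\succeq_I\pi'\iff\Ch_I(\pi\vee\pi')=\pi,
\qquad
\pi\succeq_J\pi'\iff\Ch_J(\pi\vee\pi')=\pi.
\]

\subsection{Ex Ante Stability and Fairness}

Let $x$ be a bundle of agent $k$ and let $a\in A_k$.
An \emph{$\epsilon$-shift toward $a$} replaces $x$ by $x+\epsilon(\chi_a-\chi_b)$ for some $b\in A_k\cup\{\varnothing\}$.
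The shift is \emph{profitable} if it raises $\vb_k$.
It is \emph{equalizing} if it leaves $\vb_k$ unchanged and either $b=\varnothing$ or $x_a<x_b$.

\begin{definition}\label{def:stable}
A feasible allocation $\pi$ is \emph{doubly-strong ex ante stable} if the following hold.
\begin{enumerate}[(S1)]
\item Every agent $k$ has $\pi_k\in\Opt_k(\pi_k)$.
\item For every $a=(i,j)\in A$, at least one $k\in\{i,j\}$ has $\pi_k\in\Opt_k(\pi_k\vee q\chi_a)$.
\item There are no $a=(i,j)\in A$ and $\epsilon>0$ such that, at $\pi$, one of $i,j$ has an equalizing $\epsilon$-shift toward $a$ and the other has a profitable or equalizing $\epsilon$-shift toward $a$.
\end{enumerate}
\end{definition}

This is Definition~2.8 of \citet{IK2026}.
Conditions (S1) and (S2) are ex ante stability.
Condition (S3) lists their three fairness requirements together.
It excludes discrimination among workers (only the worker's shift is profitable), discrimination among firms (only the firm's shift is profitable), and failures of indifference neutrality (both shifts are equalizing).
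We write $\cS$ for the set of doubly-strong ex ante stable allocations.

\section{Existence and Lattice Structure}\label{sec:proof}

We first study a single agent, then characterize $\cS$, and finally prove the theorem.

\subsection{Settled Bundles and Induced Choice Functions}

In this subsection we fix an agent $k$, omit her index, and put $E=A_k$ and $E^+=E\cup\{\varnothing\}$.
For each bundle $x$, define the amount of the outside option by
\[
x_\varnothing\coloneqq q(|E|+2)-\|x\|_1 .
\]
Thus $x_\varnothing>q\ge x_a$ for every $a\in E$.
For distinct $a,b\in E^+$, adding $\epsilon(\chi_a-\chi_b)$ to a bundle raises coordinate $a$ by $\epsilon$, lowers coordinate $b$ by $\epsilon$, and changes no other coordinate in $E^+$.
Vector inequalities and $\|\cdot\|_1$ continue to refer to $E$ only.

M$^\natural$-concavity enters only through the following exchange property \citep{MurotaShioura2000}, which is proved in Appendix~\ref{app:tools}.

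\begin{lemma}\label{lem:exchange}
Let $x,y$ be bundles and let $a\in E^+$ satisfy $x_a>y_a$.
Then there are $b\in E^+$ with $x_b<y_b$ and $\epsilon>0$ such that
\begin{equation}\label{eq:exchange}
\vb(x)+\vb(y)\le\vb\bigl(x+\epsilon(\chi_b-\chi_a)\bigr)+\vb\bigl(y+\epsilon(\chi_a-\chi_b)\bigr).
\end{equation}
\end{lemma}

\begin{definition}\label{def:settled}
The agent \emph{wants} $a\in E^+$ at a bundle $x$ if, for some $b\in E^+$ and $\epsilon>0$, the vector $x'=x+\epsilon(\chi_a-\chi_b)$ satisfies
\begin{equation}\label{eq:want}
\vb(x')>\vb(x),\qquad\text{or}\qquad \vb(x')=\vb(x)\ \text{ and }\ x_a<x_b.
\end{equation}
A bundle $x$ is \emph{settled under} $z\in\RR_+^E$ if $x\le z$ and every $a$ wanted at $x$ belongs to $E$ and satisfies $x_a=z_a$.
\end{definition}

By concavity, \eqref{eq:want} remains true when $\epsilon$ is decreased.
Because $x_\varnothing$ is the largest coordinate, \eqref{eq:want} has the following meaning.
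For $a\in E$, it says exactly that the shift is profitable or equalizing; in particular, $x'$ is a bundle and $x_a<q$.
For $a=\varnothing$, it says exactly that discarding some of $b$ raises $\vb$.

The next lemma is the key step.

\begin{lemma}\label{lem:comparison}
Let $z'\le z$, let $x$ be settled under $z$, and let $y$ be settled under $z'$.
Then
\[
z'-y\le z-x\qquad\text{and}\qquad\|y\|_1\le\|x\|_1 .
\]
\end{lemma}
\begin{proof}
We claim that every $a\in E^+$ with $x_a>y_a$ is wanted at $y$.
Take $b$ and $\epsilon$ from Lemma~\ref{lem:exchange}.
The agent does not want $b$ at $x$, since otherwise $b\in E$ and $y_b>x_b=z_b\ge z'_b$.
Suppose that she does not want $a$ at $y$ either.
Then neither of the two shifts in \eqref{eq:exchange} raises $\vb$, so by \eqref{eq:exchange} both leave it unchanged.
As \eqref{eq:want} fails for both shifts, we have $x_b\ge x_a$ and $y_a\ge y_b$.
Hence $x_a\le x_b<y_b\le y_a<x_a$, a contradiction.

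Since $y$ is settled, the claim shows that $x_a>y_a$ implies $a\in E$ and $y_a=z'_a$.
Therefore $x_\varnothing\le y_\varnothing$, which is the second inequality.
Moreover, each $a\in E$ has $x_a\le y_a$ or $y_a=z'_a$, and either case gives $z'_a-y_a\le z_a-x_a$.
\end{proof}

We now identify settled bundles with the induced choices.

\begin{lemma}\label{lem:choice}
For every $z\in\RR_+^E$, exactly one bundle is settled under $z$.
It is the unique Lorenz-dominant member $\Ch(z)$ of $\Opt(z)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:comparison} with $z'=z$, applied in both directions, shows that at most one bundle is settled under $z$.

Fix $r\in\{1,\dots,|E|\}$.
Among the maximizers of $L_r$ over $\Opt(z)$, let $x$ minimize $N(x)\coloneqq\sum_{a\in E^+}x_a^2$.
Suppose that $x$ is not settled.
Then \eqref{eq:want} holds for some $a$ with $a=\varnothing$ or $x_a<z_a$.
For small $\epsilon$ we have $x'\le z$, so the first alternative in \eqref{eq:want} is impossible.
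Thus $x'\in\Opt(z)$ and $x_a<x_b$, and we may take $\epsilon<x_b-x_a$.
As a vector indexed by $E^+$, the bundle $x'$ then lies strictly between $x$ and the vector obtained from $x$ by swapping coordinates $a$ and $b$.
On $\RR^{E^+}$, the function $N$ is symmetric and strictly convex, and $L_r$ is symmetric and concave.
Including the coordinate $\varnothing$ does not change $L_r$ of a bundle, because that coordinate is the largest.
Hence $L_r(x')\ge L_r(x)$ and $N(x')<N(x)$, contrary to the choice of $x$.

So $x$ is settled.
By uniqueness, the same $x$ is obtained for every $r$, and hence it is Lorenz-dominant.
Any Lorenz-dominant member of $\Opt(z)$ has the same sorted coordinates as $x$, and thus the same values of $L_r$ and $N$.
By the preceding paragraph it is settled, so it equals $x$.
\end{proof}

\subsection{Equivalence with Doubly-Strong Ex Ante Stability}

Call $(u,w)\in[0,q]^A\times[0,q]^A$ an \emph{offer equilibrium} with \emph{outcome} $\pi$ if
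\begin{equation}\label{eq:equilibrium}
\Ch_I(u)=\Ch_J(w)=\pi=u+w-q\one .
\end{equation}
Here $u$ is what is available to the workers, and $w$ is what is available to the firms.
Every outcome is feasible, since it consists of chosen bundles.

\begin{proposition}\label{prop:equivalence}
For a feasible allocation $\pi$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\pi$ is doubly-strong ex ante stable.
\item At $\pi$, no agent wants $\varnothing$, and no pair $a=(i,j)$ is wanted by both $i$ and $j$.
\item $\pi$ is the outcome of an offer equilibrium.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b).
By (S1), no agent wants $\varnothing$.
Suppose that both members of $a$ want $a$, and use the same small $\epsilon$ for their two shifts.
If both shifts are profitable, then (S2) fails, because each shifted bundle is at most $\pi_k\vee q\chi_a$.
Otherwise (S3) fails.

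(b)$\Rightarrow$(a).
Each $\pi_k$ is settled under $\pi_k$, and also under $\pi_k\vee q\chi_a$ if $k$ does not want $a$.
Lemma~\ref{lem:choice} therefore gives (S1) and (S2).
A violation of (S3) would be a pair wanted by both of its members.

(b)$\Rightarrow$(c).
Put $(u_a,w_a)=(\pi_a,q)$ if the worker in $a$ wants $a$, and $(u_a,w_a)=(q,\pi_a)$ otherwise.
Then each $\pi_i$ is settled under $u_i$, and each $\pi_j$ is settled under $w_j$.
Lemma~\ref{lem:choice} gives \eqref{eq:equilibrium}.

(c)$\Rightarrow$(b).
By Lemma~\ref{lem:choice}, each $\pi_i$ is settled under $u_i$ and each $\pi_j$ under $w_j$, so no agent wants $\varnothing$.
If both members of $a$ wanted $a$, then $u_a=w_a=\pi_a<q$, contradicting $\pi_a=u_a+w_a-q$.
\end{proof}

\subsection{The Lattice of Stable and Fair Allocations}

We use the following form of the theorem of \citet{Tarski1955}: every nondecreasing map from $[0,q]^A$ to itself has a least and a greatest fixed point.

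\begin{theorem}[{\citealp[Theorem~3.9]{IK2026}}]\label{thm:main}
If all valuations are M$^\natural$-concave, then $\cS$ is nonempty and is a distributive lattice under $\succeq_I$, and $\succeq_J$ is the reverse order on $\cS$.
The join and meet under $\succeq_I$ are
\[
\pi\sqcup\pi'\coloneqq\Ch_I(\pi\vee\pi'),\qquad
\pi\sqcap\pi'\coloneqq\Ch_J(\pi\vee\pi'),
\]
and the lattice has a greatest and a least element.
\end{theorem}
\begin{proof}
The rejection maps $R_I(z)\coloneqq z-\Ch_I(z)$ and $R_J(z)\coloneqq z-\Ch_J(z)$ send $[0,q]^A$ into itself.
By Lemmas~\ref{lem:comparison} and~\ref{lem:choice}, applied agent by agent, $R_I(z)$, $R_J(z)$, $\|\Ch_I(z)\|_1$, and $\|\Ch_J(z)\|_1$ are all nondecreasing in $z$.
By \eqref{eq:equilibrium}, the set $\cE$ of offer equilibria consists of the solutions of
\[
w=q\one-R_I(u),\qquad u=q\one-R_J(w).
\]
These correspond to the fixed points of the nondecreasing map $u\mapsto q\one-R_J(q\one-R_I(u))$.
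Hence $\cE$ is nonempty by Tarski's theorem, and so is $\cS$ by Proposition~\ref{prop:equivalence}.

Next, let $(u,w),(u',w')\in\cE$ have outcomes $\pi,\pi'$, and put $\sigma=(u\vee u')+(w\wedge w')-q\one$.
Monotonicity of the rejection maps gives
\[
R_I(u\vee u')\ge q\one-(w\wedge w'),\qquad
R_J(w\wedge w')\le q\one-(u\vee u'),
\]
that is,
\begin{equation}\label{eq:sandwich}
\Ch_I(u\vee u')\le\sigma\le\Ch_J(w\wedge w').
\end{equation}
Monotonicity of the totals gives $\|\Ch_I(u\vee u')\|_1\ge\|\pi\|_1\ge\|\Ch_J(w\wedge w')\|_1$.
So equality holds throughout \eqref{eq:sandwich}, and $(u\vee u',w\wedge w')$ is an offer equilibrium with outcome $\sigma$.
Moreover,
\[
\sigma\le(u+w-q\one)\vee(u'+w'-q\one)=\pi\vee\pi'\le u\vee u' .
\]
Each $\sigma_i$ is settled under $(u\vee u')_i$, and hence under the intermediate vector $(\pi\vee\pi')_i$.
Thus $\sigma=\pi\sqcup\pi'$.
Exchanging the roles of the two sides shows that $(u\wedge u',w\vee w')$ is an offer equilibrium with outcome $\pi\sqcap\pi'$.

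Consequently, $\cE$ is a distributive lattice under these two coordinatewise operations.
The outcome map sends $\cE$ onto $\cS$ and turns the two operations into $\sqcup$ and $\sqcap$.
The lattice axioms and the distributive law are identities, so they pass to $(\cS,\sqcup,\sqcap)$.
In this lattice, $\pi$ lies above $\pi'$ if and only if $\pi\sqcup\pi'=\pi$, and also if and only if $\pi\sqcap\pi'=\pi'$.
By definition, these two equations say $\pi\succeq_I\pi'$ and $\pi'\succeq_J\pi$, respectively.
Finally, $w$ is a nonincreasing function of $u$ on $\cE$.
The greatest and least fixed points therefore give the greatest and least elements of $\cE$, and hence of $\cS$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Once the outside option is counted as the partner with the largest share, stability and fairness become a single local condition.
One comparison lemma then supplies everything that the fixed-point method requires.

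Section~\ref{sec:proof} uses neither integrality nor the polyhedral form of the concave closure.
The theorem therefore holds, with the same proof, for any concave utilities that satisfy the conclusion of Lemma~\ref{lem:exchange} and are continuous on compact domains in $[0,q]^{A_k}$ containing $\bm 0$.
The proof gives no bound on running time, and it does not settle the question of \citet{IK2026} whether a doubly-strong ex ante stable allocation can be found in polynomial time.

\appendix

\section{Discrete-Convex Tools}\label{app:tools}

We keep the single-agent notation of Section~\ref{sec:proof}.
M$^\natural$-concavity was originally defined by requiring the function to become M-concave once a coordinate equal to minus the total is added.
The exchange axiom in Section~\ref{sec:model} is equivalent to that definition.
Adding a constant to the extra coordinate changes nothing, so the direction we need reads as follows.

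\begin{theorem}[{\citealp{MurotaShioura1999}; see \citealp[Theorem~6.2]{Murota2003}}]\label{thm:lift}
Let $v$ be M$^\natural$-concave.
If $X,Y\in\dom v$ and $b\in E^+$ satisfy $X_b>Y_b$, then some $c\in E^+$ with $X_c<Y_c$ satisfies
\begin{equation}\label{eq:discrete}
v(X)+v(Y)\le v(X-\chi_b+\chi_c)+v(Y+\chi_b-\chi_c).
\end{equation}
\end{theorem}

Lemma~\ref{lem:exchange} is the fractional version of this statement, due to \citet{MurotaShioura2000}.
The following direct proof follows a path of exchanges, in the manner of augmenting-path arguments for matroids.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Call a distribution of $(X,Y)\in\dom v\times\dom v$ a \emph{coupling} if its marginals have means $x$ and $y$ and expected values $\vb(x)$ and $\vb(y)$.
The couplings form a polytope, which is nonempty because it contains the product of two optimal lotteries.
Fix a coupling that minimizes the expected distance $\mathbb{E}\sum_{e\in E^+}|X_e-Y_e|$.
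Choose $\epsilon>0$ so that each point of its support has probability at least $|E^+|\epsilon$.

Form a directed graph on $E^+$ with an arc $b\to c$ whenever some $(X,Y)$ in the support satisfies $X_b>Y_b$, $X_c<Y_c$, and \eqref{eq:discrete}.
Fix one such \emph{witness} for each arc.
By Theorem~\ref{thm:lift}, if no arc leaves $b$, then $X_b\le Y_b$ throughout the support.

Consider a simple directed path from $s$ to $t$, or a simple directed cycle, in which case $s=t$.
Summing over its arcs $b\to c$ and their witnesses, put
\[
\alpha=\sum\bigl(v(X-\chi_b+\chi_c)-v(X)\bigr),\qquad
\beta=\sum\bigl(v(Y+\chi_b-\chi_c)-v(Y)\bigr).
\]
By \eqref{eq:discrete}, both sums are finite and $\alpha+\beta\ge0$.
For each of these arcs, move probability $\epsilon$ from its witness $(X,Y)$ to $(X-\chi_b+\chi_c,Y)$.
The first marginal now has mean $x+\epsilon(\chi_t-\chi_s)$ and expected value $\vb(x)+\epsilon\alpha$.
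The second marginal is unchanged, and the expected distance falls by $2\epsilon$ per arc.
This modification, and the analogous one of $Y$ in place of $X$, show that
\begin{equation}\label{eq:path}
\vb\bigl(x+\epsilon(\chi_t-\chi_s)\bigr)\ge\vb(x)+\epsilon\alpha,\qquad
\vb\bigl(y+\epsilon(\chi_s-\chi_t)\bigr)\ge\vb(y)+\epsilon\beta .
\end{equation}

For a cycle, \eqref{eq:path} gives $\alpha\le0$ and $\beta\le0$, and hence $\alpha=0$.
The modified distribution would then be a coupling with a smaller expected distance.
So the graph has no cycle.

Since $x_a>y_a$, some support point has $X_a>Y_a$, and thus an arc leaves $a$.
Follow arcs from $a$ until reaching a vertex $t$ that no arc leaves.
Then $X_t\le Y_t$ throughout the support, with strict inequality at the witness of the last arc, so $x_t<y_t$.
Adding the two inequalities in \eqref{eq:path} for this path gives \eqref{eq:exchange} with $b=t$.
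\end{proof}

\end{document}
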